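# Amplitude Threshold for the Permanent Capture of Breathers by an Extended Defect in DNA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The envelope of a DNA breather obeys a Nonlinear Schrödinger equation in which an enzyme appears as a region of modified coupling. For this equation we prove an amplitude threshold for trapping that holds for infinite time. If the coupling drops by any amount at the edge of the region, an incoming breather is captured once its amplitude exceeds a bound that grows at most linearly with its velocity. An explicit fraction of it stays forever, at least 79% when the coupling is halved. At any fixed velocity, sufficiently small breathers escape and never return.

## I. Introduction

To be transcribed, DNA must open over some twenty base pairs. One proposed source of the necessary energy is the thermal motion of the molecule, carried by breathers and collected where an enzyme is bound. This requires that an arriving breather be stopped and then kept.

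Forinash, Peyrard and Malomed [1] found that an isolated impurity traps only particular breathers. Ting and Peyrard [2] lowered the coupling over an extended region instead. From collective coordinates and simulations they concluded that such a region traps breathers whose amplitude exceeds a threshold. Their reduced equations cannot establish capture from afar: they describe a conservative particle in a well, and such a particle leaves again if it came from infinity. Capture requires that radiation be emitted and that it not come back.

We prove both facts for the perturbed Nonlinear Schrödinger equation (NLS) of Ref. [2], without assuming that the defect is weak. This gives permanent capture above a threshold, a lower bound on the captured fraction, and permanent escape at small amplitude.

Bent and inhomogeneous DNA chains have since been studied numerically [3]. Radiative capture of NLS solitons is known from formal perturbation theory, reduced models and simulations [4], and a critical velocity has been proved for a finite-dimensional kink model [5]. For the field equation, there are theorems on collisions with a point impurity over finite times [6], on inelastic motion in slowly varying media [7], and on permanent reflection by repulsive defects [8]. None of these gives permanent capture of an incoming soliton.

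## II. The lattice model

In dimensionless form, the base-pair stretchings of the Peyrard–Bishop chain satisfy

$$\ddot y_n=k_{n+1}(y_{n+1}-y_n)-k_n(y_n-y_{n-1})+2e^{-y_n}(e^{-y_n}-1).\tag{1}$$

The multiple-scale expansion of Ref. [2] gives for the envelope

$$iu_t=Au-|u|^2u,\qquad A=-\tfrac12\partial_x\,a(x)\,\partial_x ,\tag{2}$$

where $a$ is the coupling divided by its unperturbed value. All our results concern Eq. (2). We assume that $a$ is measurable and

$$0<a_-\le a\le a_+,\qquad a=1\ \text{ for }|x|>l,\qquad \lim_{x\uparrow l}a(x)=\tau^2,\quad 0<\tau<1.\tag{3}$$

This includes the square defect $a=1+\kappa$ of Ref. [2] for every $-1<\kappa<0$ and $l>0$. It also includes the two-step defect of that paper, entered from its soft side.

## III. The amplitude threshold

Equation (2) is globally well posed in $H^1$, which is an algebra and is the form domain of $A$. The flow preserves $D(A)$ and conserves

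$$M=\int|u|^2,\qquad E=\tfrac12\int\big(a|u_x|^2-|u|^4\big).$$

With $P=\operatorname{Im}\int\bar uu_x$, the sharp Gagliardo–Nirenberg inequality gives

$$E\ge-\frac{M^3}{24a_-},\qquad\text{and}\qquad E\ge\frac{P^2}{2M}-\frac{M^3}{24}\ \text{ if }a\equiv1.\tag{4}$$

We launch a breather from the right,

$$u(x,0)=\eta\operatorname{sech}[\eta(x-x_0)]\,e^{-ivx},\qquad v>0.\tag{5}$$

For any solution we put $\eta=M/2$ and measure the trapped fraction by

$$n_R(t)=\frac1M\int_{|x|\le l+R/\eta}|u|^2dx .$$

**Theorem 1 (capture).** *For each $\theta>0$ there are $C,R,\eta_0$ such that, if $\eta\ge\max(\eta_0,Cv)$ and $x_0$ is large enough, then at all sufficiently late times*

$$n_R(t)\ge s_*-\theta,\qquad s_*=\frac{2}{1+\sqrt{1+\frac43(a_-^{-1}-1)}}.\tag{6}$$

*The same holds for all data in an $H^1$ neighborhood of (5).*

For $a_-=1/2$ one has $s_*=0.791\ldots$. For the square defect, scaling shows that $C$, $R$ and $\eta_0l$ depend only on $\kappa$ and $\theta$.

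**Theorem 2 (escape).** *Fix $v,R,\theta>0$. If $\eta$ is small enough and $x_0\ge\eta^{-2}$, then $n_R(t)\le\theta$ at all sufficiently late times.*

To a large breather the defect looks like a single step, approached at almost zero speed. Section IV constructs this limiting motion and shows that it is analytic in time. Section V uses the integrability of Eq. (2) outside the defect. Section VI shows that analyticity is incompatible with the absence of radiation.

## IV. Collective coordinates with a remainder

### A. Equations of motion

Rescale $x\to\eta(x-l)$, $t\to\eta^2t$, $u\to u/\eta$. Then $M=2$ and the defect occupies $[-2l\eta,0]$. Let $A_\infty$ correspond to the step with $a=\tau^2$ on $x<0$ and $a=1$ on $x>0$. By (3),

$$\rho^2=\int_{-\infty}^0|a-\tau^2|^2e^x\,dx\to0\qquad(\eta\to\infty).$$

We write $h=E+\frac13$, $\langle g_1,g_2\rangle=\operatorname{Re}\int g_1\bar g_2$, and $\|\cdot\|$ for the $H^1$ norm. Identities are computed for data in $D(A)$ and extend by density.

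For $\sigma=(X,p,\alpha)$ put

$$Q=\alpha\operatorname{sech}[\alpha(x-X)]e^{ip(x-X)},\quad \omega=\frac{\alpha^2+p^2}2,\quad q=e^{-\alpha X},\quad r=\frac{1-\tau}{1+\tau}.$$

Our ansatz includes the image of the breather in the step:

$$\Phi=Q(x)+rQ(-x)\quad(x>0),\qquad \Phi=(1+r)Q(x/\tau)\quad(x<0).\tag{7}$$

The map $Q\mapsto\Phi$ intertwines $-\frac12\partial_x^2$ with $A_\infty$. Hence

$$A_\infty\Phi+\omega\Phi-|\Phi|^2\Phi-ip\Phi_X=-\Psi,\tag{8}$$

where $\Psi$ is $|\Phi|^2\Phi$ minus the image of $|Q|^2Q$ under this map. Directly from (7),

$$\|\Psi\|\lesssim q^2,\qquad \|\partial_\sigma\Psi\|\lesssim Xq^2,\qquad M(\Phi)=2\alpha+O(Xq^2).$$

At $p=0$, $\alpha=1$, the function $\Psi$ is real, with leading term $6rq^2e^{-y}\operatorname{sech}^2y$, $y=x-X$. Since $\int e^{-y}\operatorname{sech}^3y\,dy=2$,

$$f:=\langle\Psi,\Phi_X\rangle=-4rq^2\big[1+O(X|p|+|\alpha-1|+q)\big],\qquad \langle\Psi,i\Phi\rangle=O(X|p|q^2).\tag{9}$$

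In all cases $f=O(q^2)$.

Let $z=(z_0,\dots,z_3)=(i\Phi,\Phi_X,\Phi_p,\Phi_\alpha)$. The matrix $G_{jk}=\langle z_k,iz_j\rangle$ is antisymmetric. Up to $O(X^3q^2)$, its only entries above the diagonal are $G_{03}=-1$, $G_{12}=\alpha$ and $G_{13}=p$. By the implicit function theorem, a field near a slow breather far to the right can be written as

$$u=e^{i\phi}(\Phi+\varepsilon),\qquad b_j:=\langle\varepsilon,iz_j\rangle=0.\tag{10}$$

We call $u$ *distant* when $1/X+|p|+|\alpha-1|+\|\varepsilon\|+\rho$ is small. The symbol $o(1)$ denotes terms that vanish with this quantity.

Define

$$W\varepsilon=2|\Phi|^2\varepsilon+\Phi^2\bar\varepsilon,\qquad L=A+\omega-W,\qquad m=(\dot\phi-\omega,\ \dot X-p,\ \dot p,\ \dot\alpha),$$

and let $N$ be the part of $|\Phi+\varepsilon|^2(\Phi+\varepsilon)$ of degree at least two in $\varepsilon$. Then

$$\dot\varepsilon=-iL\varepsilon+F,\qquad F=-m\cdot z-im_0\varepsilon+i\big[\Psi+N+(A_\infty-A)\Phi\big].\tag{11}$$

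Differentiating (8) in the parameters gives $(L-ip\partial_X)z_j$. Whether or not $b=0$, we obtain

$$\dot b+\big(G+O(\|\varepsilon\|)\big)m=-(0,0,b_1+pb_0,\alpha b_0)+\langle\Psi+N,z\rangle+O(Xq^2\|\varepsilon\|)+\mathcal R.\tag{12}$$

Here $\mathcal R_j=\langle(A_\infty-A)(\Phi+\varepsilon),z_j\rangle$. It is $O(\rho q(q+\|\varepsilon\|))$ for $j=0,1$, with an extra factor $X$ for $j=2,3$.

For the defect-free soliton, $L$ is coercive in $H^1$ on the subspace $b=0$ [9]. A partition of unity separating the breather from the defect therefore gives, for some fixed $\Lambda>1$,

$$\langle L\varepsilon,\varepsilon\rangle+\Lambda|b|^2\ge c\|\varepsilon\|^2.\tag{13}$$

Following Ref. [10], we use a localized momentum $\Pi(g)=\operatorname{Im}\int\chi(x/X)\,\bar gg_x$. The smooth cutoff $\chi$ is 0 below $1/4$ and 1 above $1/2$. On its support $a=1$, and $\chi W_x+W_X=O(q)$ everywhere. Integration by parts shows that $\dot g=-iLg+\tilde F$ implies

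$$\dot\Pi(g)=-\langle W_Xg,g\rangle+O\big(\|g\|^2/X+\|g\|\,\|\tilde F\|_{H^1(0,\infty)}\big).\tag{14}$$

**Lemma 1.** *For a distant solution, $\tilde p=\alpha p+\frac12\Pi(\varepsilon)$ satisfies*

$$|\alpha-1|+|m|+|\tilde p-p|\lesssim q^{3/2}+\|\varepsilon\|^2,\tag{15}$$

$$\dot{\tilde p}=f+o(q^2+\|\varepsilon\|^2),\tag{16}$$

$$\tilde p^{\,2}+c\|\varepsilon\|^2\le h-2\int_X^\infty f\,dX+o(q^2)+Cp^2q.\tag{17}$$

*Proof.* Equation (15) follows from (12) and $2=M(\Phi)+M(\varepsilon)$. Row 1 of (12) reads

$$\tfrac d{dt}(\alpha p)=f+\tfrac12\langle W_X\varepsilon,\varepsilon\rangle+o(q^2+\|\varepsilon\|^2),$$

and (14) gives (16).

For (17), expand $S=E+M/2=h+\frac23$ about $\Phi$. By (8) and (10) the linear term is $o(q\|\varepsilon\|)$. The quadratic term is coercive by (13). Replacing $A$ by $A_\infty$ changes $S(\Phi)$ by $O(\rho q^2)$. After this replacement, (8) gives $\partial_XS(\Phi)=(\frac12-\omega)\partial_XM(\Phi)-2f$. Thus

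$$S(\Phi)=\alpha-\tfrac13\alpha^3+\alpha p^2+(\tfrac12-\omega)\big(M(\Phi)-2\alpha\big)+2\int_X^\infty f\,dX .$$

Together with (15) this proves (17). ∎

In particular $p^2+\|\varepsilon\|^2\lesssim|h|+q^2$. For small $h$ and $\rho$, a distant solution therefore remains distant until $X$ falls to a large fixed value $X_*$.

### B. Arrival at the defect

**Lemma 2.** *Fix $X_*$ large. If $\rho$ and the rescaled velocity $v>0$ are small and $x_0$ is large enough, the solution with data (5) reaches $X=X_*$.*

*Proof.* Initially $h=v^2+O(e^{-2X})$ and $w:=\tilde p+v=O(e^{-X})$. Fix a large constant $K$.

While $e^{-X}\le v/2K$, we claim that $X$ decreases and $w\le Ke^{-X}$. As long as this holds, (15), (17) and $v^2-\tilde p^2\le2vw$ give $q\sim e^{-X}$ and $\|\varepsilon\|^2\lesssim Kvq$. Hence $\dot X\le-v/3$, and

$$\dot w\le\big(C/K+o(1)K\big)vq<\tfrac d{dt}\big(Ke^{-X}\big).$$

This proves the claim. The solution therefore reaches $e^{-X}=v/2K$ with $\tilde p\le-Ke^{-X}$.

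From there on $p^2+\|\varepsilon\|^2\lesssim K^2q^2$. Thus $\dot{\tilde p}\le-3re^{-2X}$ and $\dot X=\tilde p+o(e^{-X})$. The derivative of $\tilde p+\sqrt r\,e^{-X}$ is negative whenever this quantity vanishes, so it stays negative. Hence $\dot X\le-\frac12\sqrt r\,e^{-X}$ until $X=X_*$. ∎

### C. The marginal breather

Call a solution of the step problem $A=A_\infty$ *marginal* if, as $t\to+\infty$, it approaches $e^{i\phi(t)}\operatorname{sech}(x-X(t))$ in $H^1$ with $X(t)\to+\infty$. It is the time reverse of a breather falling from rest at infinity. Related logarithmic motions are constructed in Ref. [11], and an analogous uniqueness theorem for kinks is proved in Ref. [12]. We also need analyticity.

**Lemma 3.** *There is exactly one marginal solution $U$, up to time translation and phase. It takes values in $D(A_\infty)$. For large $T$, both $U$ and $\bar U$ extend holomorphically to $\Sigma=\{|\arg(t-T)|<\pi/4\}$. With a suitable phase, as $t\to\infty$ in $\Sigma$,*

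$$U(0,t)\sim\frac{1+r}{\sqrt r\,t}e^{it/2},\qquad U_x(0+,t)\sim\frac{1-r}{\sqrt r\,t}e^{it/2},\tag{18}$$

*and the same holds for $\bar U$ with $e^{-it/2}$.*

*Proof.* We treat $\varepsilon$ and $\bar\varepsilon$ as independent, so that all expressions are holomorphic. Put

$$X_0=\log(2\sqrt r\,t),\quad \xi=X-X_0,\quad w_+=\xi+tp-1,\quad w_-=2\xi-tp+1.$$

Let $m(\sigma,\varepsilon)$ solve (12) with $b$ and $\dot b$ deleted. The parameter equations become

$$t\dot w_+=2w_++e_+,\qquad t\dot w_-=-w_-+e_-,\qquad\dot\alpha=m_3.\tag{19}$$

For $(w_\pm,\,t(\alpha-1),\,t\varepsilon)$ in a small complex ball, (9) and (12) give $|m|+\|F\|=O(|t|^{-2})$ and

$$e_\pm,\quad t^2m_3,\quad t^2[F(\sigma,\varepsilon)-F(\sigma,0)]\ =\ O\big(|\xi|^2+\|t\varepsilon\|^2+|t|^{-3/4}\big).\tag{20}$$

*Step 1: a resolvent bound.* Let $\mathcal A_\sigma\varepsilon=-iL\varepsilon+\Lambda\,b\cdot z$, and take $\sigma=(X,0,1)$ with $|\operatorname{Im}X|\le\pi/4$.

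Consider first the defect-free operator. For real $X$ it is skew-adjoint for the form (13) and has a bounded inverse. Its spectrum thus lies in $\pm i[c,\infty)$, with $0<c\le\frac12$. This remains true for complex $X$, by the usual complex-translation argument. Indeed, an eigenvalue outside this set would persist under real translations of $X$. By the analytic Fredholm theorem it would then occur for all $X$, including real ones.

The Green function of $A_\infty$ differs from the free one by terms that decay exponentially as the source moves to $+\infty$. The remaining terms of $\mathcal A_\sigma$ are bounded and localized at $\operatorname{Re}X$. For large $\operatorname{Re}X$ we conclude that

$$\|(\zeta-\mathcal A_\sigma)^{-1}\|\le C/(1+|\zeta|)$$

outside the wedges $\pm i\{c/2+w:|\arg w|<\pi/8\}$. For bounded $\zeta$ this follows by perturbation from the defect-free case, and for large $\zeta$ from a Neumann series.

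*Step 2: a linear solver on $\Sigma$.* Let $\mathcal A(t)=\mathcal A_{(X_0(t),0,1)}$, and let $\Gamma_\pm$ be the positively oriented boundaries of the wedges. For $g$ holomorphic on $\Sigma$ and $\zeta\in\Gamma_\pm$, set

$$g_\zeta(t)=-\int_t^{t+\infty e^{\mp i\pi/4}}e^{\zeta(t-s)}g(s)\,ds,\qquad \mathcal Gg=\frac1{2\pi i}\int_{\Gamma_+\cup\Gamma_-}(\zeta-\mathcal A(t))^{-1}g_\zeta\,d\zeta .$$

In the norm $\sup_\Sigma\|t^2g\|$, the map $g\mapsto g_\zeta$ is $O(1/|\zeta|)$. Hence $\mathcal G$ is bounded uniformly in $T$. Applying the functional calculus to $\dot g_\zeta/\zeta=g_\zeta+g/\zeta$ gives $(\partial_t-\mathcal A)\mathcal G=1+\mathcal E$. The error $\mathcal E$ comes from differentiating the resolvent and has norm $O(1/T)$. So $\partial_t-\mathcal A(t)$ has a uniformly bounded right inverse.

*Step 3: existence.* Add $\Lambda\,b\cdot z$ to (11), and adjust $m$ so that exactly

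$$\dot b=\big(-\Lambda b_3,\ \Lambda b_2,\ -(\Lambda+1)b_1,\ (\Lambda-1)b_0\big).$$

By (12) the adjustment is $O(|b|/|t|)$. These equations describe two harmonic oscillators, so a solution with $\varepsilon\to0$ has $b\equiv0$ and solves the original problem.

Consider holomorphic functions on $\Sigma$ in the ball

$$|w_\pm|<|t|^{-1/2},\qquad|\alpha-1|<|t|^{-3/2},\qquad\|\varepsilon\|<K|t|^{-2}.$$

Define their images by

$$-t^2\!\int_t^\infty\frac{e_+}{s^3}ds,\qquad \frac1t\int_T^te_-ds,\qquad 1-\!\int_t^\infty m_3\,ds,\qquad \mathcal G(1+\mathcal E)^{-1}\big[F+(\mathcal A_\sigma-\mathcal A(t))\varepsilon\big].$$

By (20), the new $w_\pm$ are $O(|t|^{-3/4})$ and the new $\alpha-1$ is $O(|t|^{-7/4})$. The new $\varepsilon$ is at most $C(1+KT^{-1/2})|t|^{-2}$. For large $K$ and then large $T$, this holomorphic map sends the ball strictly inside itself. Such a map has a unique fixed point [13], which is real on the real axis by symmetry.

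The phase is $\phi=t/2+\text{const}+o(1)$. Cauchy's estimate and (11) give $A_\infty\varepsilon=O(|t|^{-2})$ on $\Sigma+1$. Both boundary values of $\varepsilon$ are therefore $O(|t|^{-2})$, and (7) yields (18).

*Step 4: asymptotics of any marginal solution.* Such a solution has $M=2$ and $h=0$. Lemma 1 gives

$$\tilde p^{\,2}+c\|\varepsilon\|^2\le(4r+o(1))e^{-2X},\qquad \dot{\tilde p}=-(4r+o(1))e^{-2X}.$$

So $\tilde p$ decreases to zero. The function $w=\tilde pe^X$ is positive and bounded, and obeys $\dot w=e^{-X}(w^2-4r+o(1))$. Since $e^X\lesssim t$, we have $\int e^{-X}dt=\infty$, which forces $w\to2\sqrt r$. Hence $w_\pm$, $t(\alpha-1)$ and $t\varepsilon$ all tend to zero.

*Step 5: uniqueness.* Let primes denote the solution of Step 3, translated in time so that $X'(T)=X(T)$. The translation is $o(T)$, so $\varepsilon'=O(t^{-2})$ for $t\ge T$. Put $g=\varepsilon-\varepsilon'$ and

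$$\Delta=\sup_{t\ge T}\big(|w_+-w_+'|+|w_--w_-'|+t|\alpha-\alpha'|\big),\qquad \Delta_1=\sup_{t\ge T}t\|g\|.$$

By Cauchy's estimates, the quantities in (20) have Lipschitz constants $o(1)$ in these variables as $T\to\infty$. Thus $\dot g=-iLg+\tilde F$ with $\|\tilde F\|\le t^{-2}(C\Delta+o(\Delta_1))$.

Let $H=\langle Lg,g\rangle-p\,\Pi(g)$. We have $\dot L=-pW_X+O(t^{-2})$, so the terms in $W_X$ cancel by (14), leaving

$$|\dot H|\le t^{-3}\big(C\Delta\Delta_1+o(\Delta_1^2)\big).$$

Also $H\to0$ and $\langle g,iz_j\rangle=O(t^{-2}\Delta)$. Integration from infinity and (13) give $\Delta_1\le C\Delta$.

Now subtract the two copies of (19). Integrate the equations for $w_+$ and $\alpha$ from infinity. Integrate that for $w_-$ from $T$, where $w_--w_-'=-(w_+-w_+')$. The result is $\Delta=o(\Delta)$. Hence $\Delta=\Delta_1=0$, and the phases differ by a constant. ∎

## V. Radiation outside the defect

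### A. Jost functions

On $x>0$, Eq. (2) is the compatibility condition of the Zakharov–Shabat system, which we use on the half-line as in Ref. [14]:

$$\psi_x=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix}\psi,\qquad \psi_t=V\psi,\quad V=\begin{pmatrix}-i\lambda^2+\frac i2|u|^2&\lambda u+\frac i2u_x\\-\lambda\bar u+\frac i2\bar u_x&i\lambda^2-\frac i2|u|^2\end{pmatrix}.\tag{21}$$

Take data in $D(A)$ with $M\le2$, and put $M_+=\int_0^\infty|u|^2$. For $\operatorname{Im}\lambda>0$, the Jost solution $\psi=\mu e^{i\lambda x+i\lambda^2t}$ of both equations is given by

$$\mu_1=-\int_x^\infty e^{2i\lambda(y-x)}u\mu_2\,dy,\qquad\mu_2=1+\int_x^\infty\bar u\mu_1\,dy .$$

Since $\partial_x|\mu|^2=4\operatorname{Im}\lambda\,|\mu_1|^2$, we have $0<|\mu|\le1$. The iteration for $\mu_2$ has norm at most $M_+/(2\operatorname{Im}\lambda)$. By Vitali's theorem, $\mu$ is therefore uniformly continuous in $u\in L^2$, locally uniformly in $\lambda$.

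From now on $\psi$, $\mu$ and $V$ are evaluated at $x=0+$, and their argument is the time. If $u$ approaches a unit breather at rest far to the right, $\mu_2$ tends to the one-soliton coefficient

$$B_0(\lambda)=\frac{\lambda-i/2}{\lambda+i/2}.$$

The first iterate gives $\mu_2=1-M_+/2s+o(1/s)$ at $\lambda=is$, $s\to\infty$. So $i(1-\mu_2)/(1+\mu_2)$ is a Herglotz function whose measure has total mass $M_+/4$. Consequently

$$\left|\frac{1-\mu_2}{1+\mu_2}\right|\le\frac{M_+}{4\operatorname{Im}\lambda}.\tag{22}$$

### B. An estimate uniform in time

For $T\le0$ let $\nu$ solve $\dot\nu=V\nu$ with $\nu(T)=(e^{-i\lambda^2T},0)$. It is entire in $\lambda$, and $d=\det(\nu,\psi)=\mu_2(T)$ is independent of $t$. The next lemma is what prevents radiation from returning.

**Lemma 4.** *On compact subsets of $\{\operatorname{Re}\lambda>0,\ \operatorname{Im}\lambda\ge0\}$ one has $|\nu(0)|\le1+C\operatorname{Im}\lambda$. The constant depends only on the subset and on a bound for $\sup_t\|u\|$, and not on $T$.*

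*Proof.* For bounded $\lambda$, the transfer matrix of $V$ over a time at most 1 is bounded. Indeed, by compatibility it can be computed through a point $x\in[0,1]$ at which $\int|u_x|^2dt$ is bounded.

Put $\beta=\operatorname{Im}\lambda^2>0$ and $\psi^\perp=(\bar\psi_2,-\bar\psi_1)$. Write $\nu=d\,\psi^\perp/|\psi|^2+\gamma\psi$. Over a unit of time, $\gamma$ changes by at most $C|d|\,|\psi|^{-2}$. For integers $0\le k\le-T$ this gives

$$|\nu(0)|\le C|d|\sum_{j=0}^k\frac{e^{-2\beta j}}{|\mu(-j)|^2}+\frac{|\nu(-k)|}{|\psi(-k)|}.\tag{23}$$

Taking $k=\lfloor-T\rfloor$ we find

$$|\nu(0)|\le C\sum_{j\ge0}e^{2f_j-2\beta j},\qquad f_j=-\log|\mu_2(-j)|.$$

Each $f_j$ is nonnegative and superharmonic in the upper half-plane, with $f_j(4i)\le\log\frac32$. The kernels of its Riesz representation, normalized at $4i$, are $O(1+|\lambda-w|^{-1})$ on bounded sets, where $w$ is the pole. So the $f_j$ are uniformly bounded in $L^{3/2}$ of any bounded set, with respect to area.

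Since $\sum(1+j)^{-9/8}<\infty$, the function $f_*=\sup_j(1+j)^{-3/4}f_j$ is also bounded in $L^{3/2}$. Maximizing $2f_*(1+j)^{3/4}-\beta j$ over $j$ yields

$$g:=\log^+|\nu(0)|\le C(1+f_*^4)\beta^{-3}.$$

By the Cauchy–Schwarz inequality, $\int g^{1/8}\le C$ on the compact sets in question.

For real $\lambda$ the matrix $V$ is skew-Hermitian, so $g=0$ there. Extended by zero below the real axis, $g$ is subharmonic in $\operatorname{Re}\lambda>0$.

We now use a standard argument of Hardy–Littlewood type [15]. In a disc, let $\lambda_0$ maximize $\delta^{16}g$, where $\delta$ is the distance to the boundary. Within $\delta(\lambda_0)/2$ of $\lambda_0$ we have $g\le Cg(\lambda_0)$. The mean value inequality then gives

$$g(\lambda_0)\le C\delta(\lambda_0)^{-2}g(\lambda_0)^{7/8}\int g^{1/8}.$$

So $\delta^{16}g\le C$, and $g$ is locally bounded independently of $T$. Comparison with a harmonic function in a half-disc gives $g\le C\operatorname{Im}\lambda$. ∎

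### C. The Jost function of the marginal breather

Put $\Omega=2\lambda^2+\frac12$ and $\mathcal D=\{\operatorname{Re}\lambda>0,\ |\arg\Omega|<\pi/6\}$. This domain is symmetric about the positive real axis, which it contains. Its upper half is connected, and $\pm i/2$ lie on its boundary.

**Lemma 5.** *The marginal solution has the following properties.*

1. *$\sup_{t\le0}M_+(t)<2$.*
2. *$J(\lambda)=\mu(0)/B_0(\lambda)$ continues holomorphically from the first quadrant to $\mathcal D$.*
3. *$|J(\lambda)|\to\infty$ as $\lambda\to-i/2$ along $\Omega=\epsilon e^{-i\pi/12}$, $\epsilon\downarrow0$.*

*Proof.* (1) As at the vertex of certain star graphs [16], the momentum is monotone:

$$\dot P=-\int\frac{\partial_x|aU_x|^2}{2a}\,dx=-\tfrac12(\tau^{-2}-1)|U_x(0+,t)|^2 .$$

Since $P(+\infty)=0$, Eq. (18) gives $P(t)\ge P(0)>0$ for $t\le0$. Suppose $M_+(t_j)\to2$ with $t_j\le0$. Then $U(t_j)\to0$ uniformly on $x\le0$. Replace it there by a linear interpolation to zero on $[-1,0]$. The resulting functions have defect-free energy at most $-\frac13+o(1)$, so (4) gives $P(t_j)\to0$, a contradiction.

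(2) In the time equation of (21), write the unknown as $e^{i\lambda^2t}(e^{it/2}y_1,y_2)$. By (18),

$$\dot y=\begin{pmatrix}-i\Omega+O(t^{-2})&O(t^{-1})\\O(t^{-1})&O(t^{-2})\end{pmatrix}y\qquad\text{in }\Sigma .$$

On a ray of direction $\vartheta$ with $\operatorname{Im}(\Omega e^{i\vartheta})>0$, the same Volterra iteration as for $\mu$ gives a solution with $y\to(0,1)$. It is holomorphic in $\lambda$, and every bounded solution is a multiple of it. Two admissible directions give the same solution, by Cauchy's theorem.

The direction $\vartheta=0$ covers the first quadrant. There $\psi$ equals $B_0$ times this solution, because $\mu$ is bounded and $\mu_2\to B_0$. The direction $\vartheta=\pi/6$ covers $\mathcal D$.

(3) Work on the ray $\vartheta=\pi/6$ and put $s=\Omega t$. As $\epsilon\to0$, Eq. (18) shows that the system tends to

$$\frac{dy}{ds}=\left[\begin{pmatrix}-i&0\\0&0\end{pmatrix}+\frac{\mathcal K}s\right]y,\qquad \mathcal K=\begin{pmatrix}0&-i\sqrt r\\ i/\sqrt r&0\end{pmatrix}.$$

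On $|s|\ge s_0>0$ the off-diagonal entries converge in $L^2$ and the diagonal errors in $L^1$. So $y$ converges there to the limiting solution, which is

$$y=\big(-\sqrt r/s,\ 1+i/s\big).$$

The eigenvalues of $\mathcal K$ are $\pm1$. For small $s_0$, the direction of $y$ at $|s|=s_0$ is close to the eigenvector $(-\sqrt r,i)$ of eigenvalue $-1$.

For $T_1\le|t|\le s_0/\epsilon$, with $T_1$ large, the equation is $t\dot y=(\mathcal K+\text{small})y$. As $|t|$ decreases, a narrow cone about that eigenvector is invariant, and within it $|y|$ grows at least like $|t|^{-1/2}$. Hence $|y|\gtrsim\epsilon^{-1/2}$ at $|t|=T_1$. The transfer matrix from this point to $t=0$ has a bounded inverse, so $|J|\to\infty$. ∎

## VI. Capture and escape

We keep the rescaled variables until the proof of Theorem 2.

**Proposition 6.** *For each $R$ there is $\delta>0$ with the following property. Let $\eta\ge1/\delta$, and let $u(0)$ be within $\delta$ in $H^1$ of $e^{i\phi}\operatorname{sech}(x-X)$ with $X\ge1/\delta$. If $n_R(t_1)>1/2$ for some $t_1>0$, then $n_0(t)\ge\delta$ for all $t\ge t_1$.*

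*Proof.* Suppose there are counterexamples with $\delta=1/n$. By approximation their data may be taken in the domains of the corresponding operators $A$. Along the sequence, $h\to0$ and $\rho\to0$.

*The limit is marginal.* Choose $X_*$ so large that $n_R<1/2$ as long as $X\ge X_*$. Each solution then reaches $X=X_*$ before $t_1$. Conjugate it and reverse time about the first such instant. We obtain solutions $u_n$ such that:

- $X(0)=X_*$;
- $u_n$ is distant on an interval $[0,T_n']$, where $T_n'\to\infty$ because $|\dot X|\le1$;
- the mass inside the defect tends to zero at certain times $T_n\le0$.

A subsequence converges, locally uniformly and weakly in $H^1$ at each time, to a solution $U$ of the step problem. The positions converge to a Lipschitz function $\bar X$.

On each bounded interval of positive times, Lemma 1 gives $\dot{\tilde p}\le-3re^{-2X}$ for large $n$. So $\int_0^\infty e^{-2\bar X}dt<\infty$, and $\bar X\to\infty$. By (17), $U(t)$ is within $Ce^{-\bar X}$ of a unit breather centered at $\bar X$. Thus $U$ is marginal, and after a constant change of phase it satisfies (18).

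Since $M(U)=2$, the convergence is strong in $L^2$ at every time, and the Jost functions converge. Moreover $T_n\to-\infty$, for otherwise $U$ would vanish on $x<0$ at some time $t\le0$, contrary to Lemma 5(1).

*Absence of radiation.* At time $T_n$, $u_n$ tends to zero uniformly on the defect. Cutting it off there gives a minimizing sequence for the defect-free energy at mass 2. Such a sequence converges in $H^1$ to $\operatorname{sech}x$, up to translations and phases [17]. Its center must recede from the defect, to the left or to the right. Along a subsequence, $\mu_{n,2}(T_n)$ therefore tends to $B$, where $B=1$ or $B=B_0$.

Define $\nu_n$ with $T=T_n$. By Lemma 4, a subsequence of $\nu_n(0)$ converges in the first quadrant to a holomorphic function $\nu$. It satisfies $\det(\nu,\mu(0))=B$ and $|\nu|\le1+C\operatorname{Im}\lambda$. Hence

$$|\nu-B\mu(0)^\perp|^2\le|\nu|^2-|B|^2\to0$$

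as $\lambda$ approaches the positive real axis. On that axis $\bar B_0=1/B_0$. So $\nu$ has the same boundary values as $BB_0^{-1}J(\bar\lambda)^\perp$, which is holomorphic in $\mathcal D$ by Lemma 5(2). It follows that

$$\nu(\lambda)=\frac{B(\lambda)}{B_0(\lambda)}\,J(\bar\lambda)^\perp\qquad\text{in the upper half of }\mathcal D.\tag{24}$$

*The contradiction.* By (22) and Lemma 5(1), $|\mu(t)|\ge c>0$ for all $t\le0$ and all $\lambda$ near $i/2$. Lemma 4, applied at time $-k$, gives $|\nu_n(-k)|\le C_\lambda e^{-\beta k}$. In (23) let first $n\to\infty$ and then $k\to\infty$. The last term disappears, and near $i/2$

$$|\nu|\le C|B|/\beta .$$

By (24), $|J(\bar\lambda)|\le C|B_0(\lambda)|/\beta$. Along $\Omega=\epsilon e^{i\pi/12}$, both $|B_0|$ and $\beta$ are of order $\epsilon$. So $J(\bar\lambda)$ stays bounded, contrary to Lemma 5(3). ∎

**Proof of Theorem 1.** Let $\eta$ be large, $v/\eta$ small and $x_0$ large. By Lemma 2, $n_{X_*+1}>1/2$ at some time $t_1$. This strict inequality persists for nearby data. Proposition 6 gives $n_0(t)\ge\delta$ for $t\ge t_1$, with $\delta$ independent of the data.

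Fix such a time and a large integer $R$. Within distance $R$ of the defect, some pair of unit intervals, one on each side, carries mass at most $2/R$. Take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ on the defect and falling to zero across these intervals. Then

$$E(u)\ge E(\chi_1u)+E(\chi_2u)-C/R.$$

The number $s=M(\chi_1u)/2$ satisfies $\delta\le s\le n_R(t)$. Applying (4) to each piece gives

$$s^3/a_-+(1-s)^3\ge1-3|h|-C/R.$$

Subtracting 1 and dividing by $s$,

$$(a_-^{-1}-1)s^2+3s-3\ge-\frac{3|h|+C/R}{\delta}.$$

The left side increases with $s\ge0$ and vanishes at $s_*$. For the data (5), $h\to(v/\eta)^2$ as $x_0\to\infty$. Taking $v/\eta$ small and $R$ large gives $s\ge s_*-\theta$. ∎

**Proof of Theorem 2.** We return to the original variables and shift time so that the launch occurs at $t=-x_0/v$. Let $e(x)$ solve $Ae=\frac12v^2e$, with

$$e=e^{-ivx}+\mathsf r\,e^{ivx}\quad(x>l),\qquad e=\mathsf t\,e^{-ivx}\quad(x<-l).$$

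Conservation of flux gives $|\mathsf r|^2+|\mathsf t|^2=1$.

Let $e_0=\mathbf 1_{x>0}\,e^{-ivx}$ and $S(y)=\eta\operatorname{sech}\eta y$. Let $D(x)$ be smooth, zero for $|x|\le l+1$ and equal to $|x|$ for $|x|\ge l+2$. Up to a constant phase, we compare $u$ with

$$w=e^{i(\eta^2-v^2)t/2}\big[S(vt+D)\,e_0+S(vt-D)(e-e_0)\big].$$

The residual of $w$ in (2) is $O(\eta^2e^{-\eta v|t|})$ on $|x|\le l+2$, and $O(\eta^2S(vt-|x|))$ elsewhere. The conservation laws give $\|u\|_\infty\lesssim\sqrt\eta$, while $\|w\|_\infty\lesssim\eta$. Only the part $(|u|^2-|w|^2)w$ of the difference of nonlinearities affects $\|u-w\|_2$. Hence

$$\tfrac d{dt}\|u-w\|_2\le C\eta^{3/2}\|u-w\|_2+C\eta^2e^{\eta vt}.$$

The initial difference is $O(\sqrt\eta\,e^{-\eta x_0})$, and $C\eta^{3/2}\le\eta v/2$ for small $\eta$. At $t_1=\ell/(\eta v)$ we therefore have

$$\|u-w\|_2\le Ce^{\ell}\big(\eta+\sqrt\eta\,e^{-\eta x_0/2}\big).$$

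This is $o(\sqrt\eta)$ if $\ell\to\infty$ slowly enough as $\eta\to0$.

Conjugate $u$, reverse time about $t_1$, and apply Section V to the half-line $x>l+R/\eta$. There the field at time zero is a distant packet $|\mathsf r|\,S\,e^{-ivx}$, up to a phase and an $L^2$ error $o(\sqrt\eta)$. Take $\lambda=v/2+i\eta s$. By scaling and Galilean covariance, $|\mu(0)|$ tends as $\eta\to0$ to the modulus of the Jost coefficient of $|\mathsf r|\operatorname{sech}x$ at $is$. For large $s$ this is $1-|\mathsf r|^2/s+o(1/s)$.

Lemma 4 gives $|\mu_2(T)|\le(1+C\eta s)|\mu(0)|$ for every $T\le0$. By (22),

$$\frac{M_+(T)}{2\eta}\ge s\big(1-|\mu_2(T)|\big)\ge|\mathsf r|^2-\frac\theta2,$$

if $s$ is chosen large and then $\eta$ small. In the original time this holds for all $t\ge t_1$. The same argument keeps a fraction $|\mathsf t|^2-\theta/2$ in $x<-l-R/\eta$. Thus $n_R(t)\le\theta$ for $t\ge t_1$. ∎

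## VII. Conclusion

For the envelope equation, the amplitude threshold proposed by Ting and Peyrard holds with all radiation taken into account, and the resulting capture is permanent. Trapping is not confined to a resonant window, since every amplitude above $\max(\eta_0,Cv)$ is captured. The only feature of the defect that is needed is the drop in coupling that the breather meets first. The rest of the region may even be stiffer than the free molecule. This supports the suggestion of Ref. [2] that the first encounter decides the outcome.

The results have several limits. The constants $C$ and $\eta_0$ come from a compactness argument and are not explicit. We do not describe amplitudes between the ranges of Theorems 1 and 2, where capture and escape may alternate. Smooth edges and the accumulation of several breathers are not treated. Finally, Eq. (2) approximates the lattice (1) only for wide breathers and finite times, so permanent capture on the lattice itself is not proved here.
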